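\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Hot-phonon effects on phonon-drag thermoelectric power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the phonon-drag thermoelectric power $S_g$ of hot electrons with every phonon mode heated self-consistently. Within balance equation theory, the formula obtained is exact to first order in the temperature gradient. It holds for any coupling strength and any drift velocity at which the phonons are stable, including supersonic ones. For quasi-elastic scattering and small drift, we show that the coupled Boltzmann equations obey a mode-by-mode Kelvin relation arbitrarily far from equilibrium, for any band shape and without assuming an electron temperature. This relation gives a sharp bound on $S_g$. For impure samples we derive a necessary and sufficient condition for $S_g$ to change sign. In bulk material with equipartitioned phonons and $T^3$ anharmonic damping, reversal requires $T_e>4T/3$ at any degeneracy, and the constant is optimal. With the same damping law, $S_g$ of degenerate carriers is negative and proportional to $T^2$ as $T\to0$, where the earlier balance equation formula gives a positive value. A model solved at all fields shows that the normal sign returns at supersonic drift.
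\end{abstract}
\maketitle

\section{Introduction}

Phonon drag continues to attract attention as a source of very large thermoelectric power in bulk semiconductors \cite{zhou,li} and two-dimensional systems \cite{miele}. Its theory is well developed in the linear transport limit. Herring \cite{herring} obtained the drag component $S_g$ from the Peltier coefficient through the Kelvin relation, and Sondheimer \cite{sondheimer} showed that the coupled electron and phonon Boltzmann equations respect that relation. Cantrell and Butcher \cite{cantrell} treated quantum wells, and the coupled equations are now solved from first principles \cite{protik}.

Less is known when an electric field heats the electrons. Lei \cite{lei} and Xing {\em et al.} \cite{xing} calculated the diffusion component $S_d$ using the balance equations of nonuniform systems \cite{leixie}. Wu, Horing and Cui (WHC) \cite{whc} added the drag component for subsonic drift. They concluded that $S_g$ stays positive, that heating enhances it at low lattice temperature, and that it can then keep the total thermoelectric power positive. Their derivation takes the phonon flow to be driven by the gradient of the equilibrium Bose function.

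However, hot electrons also heat the phonons that drag them. This was recognized by Gurevich and Gassymov \cite{gurevich}, whose kinetic theory was developed in Refs.~\onlinecite{babaev77,babaev02,babaev01}. That theory assumes an isotropic band, a Fermi or Maxwell distribution and small drift. Its phonons are in equipartition and share one temperature, equal either to the lattice temperature $T$ or to the electron temperature $T_e$. For phonons at $T_e\gg T$, Babaev and Gassymov \cite{babaev77} found that both $S_d$ and $S_g$ reverse sign (see the account in Ref.~\onlinecite{babaev02}). A sign inversion of the hot-electron thermo-emf was also discussed by Vakser \cite{vakser}. The neighborhood of the acoustic instability has been studied for nondegenerate carriers \cite{ait}, and hot electrons and phonons in a wire have been treated numerically \cite{lu}.

Here we let each phonon mode find its own degree of heating. The resulting formula corrects that of WHC, removes its restriction to subsonic drift, and covers the crossover between the two limits of the single-temperature theory. We then extend Herring's Kelvin-relation method to states far from equilibrium, which removes the assumptions on the band shape and the electron distribution. Sign reversal itself is not new. The new results on the sign are, to our knowledge, an exact criterion for it, its optimal threshold, its occurrence at arbitrarily weak coupling, and a second reversal at high field.

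Section II derives $S_g$ from the balance equations. Section III treats the full Boltzmann equations and compares the two results. Section IV determines the sign of $S_g$ at small drift. Section V solves a model at all fields and gives our conclusions.

\section{Hydrodynamic balance equations including hot-phonon drag}

We use the model and geometry of WHC. The lattice temperature $T(x)$ is prescribed and varies slowly. A uniform field $E$ along $y$ heats the carriers, no current flows along $x$, and the crystal is symmetric under $x\to-x$. The carriers have uniform density $n$ and a Fermi distribution with temperature $T_e$ and chemical potential $\mu$, displaced by a drift velocity $v$ along $y$.

We set $\hbar=k_B=1$ and take unit volume. The index $q$ denotes the phonon mode $({\bf q},\lambda)$, with frequency $\Omega_q$ and group velocity ${\bf u}$. The charge $e$ is taken positive, so that a positive thermoelectric power has the normal sign.

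The phonon occupation obeys
\begin{equation}
u_x\partial_x n_q=R_q-\nu_q(n_q-N_q),\qquad R_q=\gamma_q(N^e_q-n_q).
\label{kin}
\end{equation}
Here $N_q$ and $N_q^e$ are the Bose functions of $\Omega_q/T$ and $(\Omega_q-q_yv)/T_e$. The damping by carriers is $\gamma_q=-2|\bar M_q|^2\,{\rm Im}\,\chi({\bf q},\Omega_q-q_yv)$, where $\bar M_q$ is the screened matrix element and $\chi$ the density correlation function. The damping by the lattice, $\nu_q(T)>0$, is arbitrary. WHC use the sum of a boundary term and an anharmonic term,
\begin{equation}
\nu_q=\nu_{B\lambda}+A_\lambda T^3\Omega_q^2 .
\label{law}
\end{equation}
The steady balance equations are
\begin{gather}
neE_x=\tfrac23\partial_xU+\sum_q q_xR_q,
\label{fx}\\
\Phi_1\equiv\sum_q q_yR_q-f_i-neE=0,\qquad
\Phi_2\equiv\sum_q\Omega_qR_q-neEv=0 ,
\label{bal}
\end{gather}
where $U$ is the internal energy density of the carriers and $f_i(v,T_e)$ is the impurity friction. For a quantum well, $|\bar M_q|^2$ includes a form factor and $2/3$ becomes $1$, as in Ref.~\onlinecite{whc}.

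At supersonic drift $\gamma_q$ is negative for some modes, although $\gamma_qN_q^e$ remains finite and nonnegative. We require only that every mode be damped, $\Gamma_q\equiv\gamma_q+\nu_q>0$. The uniform solution of Eq.~(\ref{kin}) is then
\begin{equation}
\bar n_q=N_q+\eta_q(N_q^e-N_q),\qquad \eta_q=\gamma_q/\Gamma_q .
\label{nbar}
\end{equation}

With $D=(u_x/\Gamma_q)\partial_x$, Eq.~(\ref{kin}) reads $(1+D)n_q=\bar n_q$. In a long sample its bounded solution is given by
\[
(1+D)^{-1}h(x)=\int_0^\infty e^{-t}h(x_t)\,dt,\qquad \frac{dx_t}{dt}=-\frac{u_x}{\Gamma_q(x_t)},\quad x_0=x .
\]
This is an average, so it cannot increase $\sup|h|$. We now use the identity
\begin{equation}
n_q=\bar n_q-D\bar n_q+D^2\bar n_q-(1+D)^{-1}D^3\bar n_q .
\end{equation}
The functions $N_q^e$, $\bar n_q$ and $D^2\bar n_q$ are even in $q_x$ and cancel from Eq.~(\ref{fx}). Hence
\begin{equation}
\Big|\sum_q q_xR_q-\sum_q q_xu_x\eta_q\,\partial_x\bar n_q\Big|
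\le\sum_q|q_x\gamma_q|\,\sup_x|D^3\bar n_q| ,
\end{equation}
and the error is of third order in the gradients. The odd function $D\bar n_q$ cancels from Eqs.~(\ref{bal}). To first order, $v$ and $T_e$ therefore take the values of a uniform sample at the local $T$.

The thermoelectric power is defined by $E_x-\partial_x\mu/e=(S_d+S_g)\,\partial_xT$. The pressure term gives Lei's result $S_d=({\cal S}/e)\,dT_e/dT$, where ${\cal S}>0$ is the entropy per carrier. The drag term gives
\begin{equation}
S_g=\sum_q p_q\frac{d\bar n_q}{dT},\qquad p_q=\frac{q_xu_x\eta_q}{ne},
\label{sg}
\end{equation}
with the total derivative taken at fixed $E$.

In their Eq.~(12), WHC replace $\bar n_q$ by $N_q$ under the gradient. Their Eq.~(32) is thus
\begin{equation}
S_g^0=\sum_qp_qN_q',\qquad N_q'\equiv dN_q/dT .
\label{sg0}
\end{equation}
This agrees with Eq.~(\ref{sg}) in the linear transport limit. For hot electrons, the omitted term is of the same order in $\partial_xT$ as the one retained.

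It remains to evaluate the derivative. At fixed $v$ and $T_e$, the lattice temperature enters only through $\nu_q$ and $N_q$. Differentiating $\bar n_q=(\gamma_qN_q^e+\nu_qN_q)/\Gamma_q$ gives
\begin{equation}
\frac{\partial\bar n_q}{\partial T}=(1-\eta_q)B_q,\qquad
\frac{\partial R_q}{\partial T}=-\nu_q\eta_qB_q ,
\end{equation}
where
\begin{equation}
B_q=N_q'(1-\xi_q),\qquad
\xi_q=r_q\frac{\bar n_q-N_q}{TN_q'},\qquad
r_q=\frac{d\ln\nu_q}{d\ln T}.
\label{B}
\end{equation}
The two terms of $B_q$ compete. A warmer lattice supplies more thermal phonons, but it also removes the excess phonons faster.

Let $J=\partial(\Phi_1,\Phi_2)/\partial(v,T_e)$, evaluated with $n_q=\bar n_q(v,T_e,T)$, be nonsingular. Differentiating Eqs.~(\ref{bal}), we obtain
\begin{gather}
\begin{pmatrix}dv/dT\\ dT_e/dT\end{pmatrix}
=J^{-1}\sum_q\nu_q\eta_qB_q\begin{pmatrix}q_y\\ \Omega_q\end{pmatrix},
\label{jac}\\
S_g=\sum_qp_q\left[(1-\eta_q)B_q+\frac{\partial\bar n_q}{\partial v}\frac{dv}{dT}
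+\frac{\partial\bar n_q}{\partial T_e}\frac{dT_e}{dT}\right].
\label{main}
\end{gather}
These equations express the thermoelectric power in terms of the uniform state alone. No restriction has been placed on the coupling strength, the degeneracy or the ratio $\Omega_q/T$, and the drift is limited only by $\Gamma_q>0$.

\section{Comparison with the Boltzmann equation far from equilibrium}

We now drop the displaced Fermi distribution and allow a band $\varepsilon_{\bf k}=\varepsilon_{-\bf k}$ of any shape. In exchange we make the two usual assumptions of hot-electron kinetics:

(a) The heating produces negligible drift. This is the case for a high-frequency field, or for a static field in a sufficiently impure sample.

(b) The scattering is quasi-elastic. The coupled modes have $\bar n_q\gg1$, and $\Omega_q$ is small on the energy scale of the electron distribution.

Momentum then relaxes much faster than energy, so the heating agent shapes only the even parts of the distributions. We write these as $F(\varepsilon)$, with $F'\equiv dF/d\varepsilon<0$, and $\bar n_q=T_q/\Omega_q$. Apart from this monotonicity, the function $F$ and the mode temperatures $T_q=T_{-q}$ are arbitrary.

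The net rate of the process ${\bf k}+{\bf q}\to{\bf k}$ with emission of the phonon $q$ is
\begin{equation}
R_{{\bf k}q}=W_{{\bf k}q}\,\delta(\varepsilon_{{\bf k}+{\bf q}}-\varepsilon_{\bf k}-\Omega_q)
\left[n_q(f_{{\bf k}+{\bf q}}-f_{\bf k})+f_{{\bf k}+{\bf q}}(1-f_{\bf k})\right].
\end{equation}
A small gradient, or a small field $E_x$, adds odd parts. We write
\[
f_{\bf k}=F-F'\phi_{\bf k},\qquad n_q=\bar n_q+a_q\psi_q,\qquad a_q=\bar n_q/\Omega_q .
\]
To leading order in the inelasticity, the first term in the bracket changes by $\bar n_q(-F')(\phi_{{\bf k}+{\bf q}}-\phi_{\bf k})+a_q\psi_q\Omega_qF'$. The change of the second term is smaller by a factor $1/\bar n_q$. Therefore
\begin{equation}
\delta R_{{\bf k}q}=G_{{\bf k}q}\Delta_{{\bf k}q},\qquad
\Delta_{{\bf k}q}=\phi_{{\bf k}+{\bf q}}-\phi_{\bf k}-\psi_q ,
\label{dR}
\end{equation}
where
\[
G_{{\bf k}q}=W_{{\bf k}q}\,\delta(\varepsilon_{{\bf k}+{\bf q}}-\varepsilon_{\bf k})(-F')\,\bar n_q\ge0,
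\qquad \sum_{\bf k}G_{{\bf k}q}=\gamma_qa_q .
\]
Equation (\ref{dR}) has the form that detailed balance enforces near equilibrium, although detailed balance does not hold here. The spontaneous emission term, whose competition with the stimulated term fixes the even parts, has dropped out of the odd parts.

With $v_{{\bf k}x}=\partial\varepsilon_{\bf k}/\partial k_x$, the kinetic equations become
\begin{align}
v_{{\bf k}x}(\partial_xF+eE_xF')&=I_0[\phi]+\sum_q(\delta R_{{\bf k}q}-\delta R_{{\bf k}-{\bf q},q}),
\label{be}\\
u_x\partial_x\bar n_q&=\sum_{\bf k}\delta R_{{\bf k}q}-\nu_qa_q\psi_q .
\label{bp}
\end{align}
The term $I_0$ describes elastic scattering with symmetric rates $P_{{\bf kk}'}$, which we assume relaxes every odd $\phi$. It defines the symmetric positive form
\[
Q_0(\phi,\tilde\phi)=-\sum_{\bf k}\tilde\phi_{\bf k}I_0[\phi]
=\tfrac12\sum_{{\bf kk}'}P_{{\bf kk}'}(-F')(\phi_{\bf k}-\phi_{{\bf k}'})(\tilde\phi_{\bf k}-\tilde\phi_{{\bf k}'}).
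\]
If $F$ is a Fermi function, electron-electron collisions may be included, since they add a symmetric nonnegative form to $Q_0$. Otherwise we take them to be slow compared with momentum relaxation.

Let $X=(\phi,\psi)$, and let $\tilde X=(\tilde\phi,\tilde\psi)$ be any odd pair. Multiply Eqs.~(\ref{be}) and (\ref{bp}) by $\tilde\phi_{\bf k}$ and $\tilde\psi_q$, sum over states, and add. The result is
\begin{equation}
Q(X,\tilde X)=E_x\,j(\tilde\phi)-\sum_{\bf k}\tilde\phi_{\bf k}v_{{\bf k}x}\partial_xF
-\sum_q\tilde\psi_qu_x\partial_x\bar n_q ,
\label{weak}
\end{equation}
where $j(\phi)=e\sum_{\bf k}v_{{\bf k}x}(-F')\phi_{\bf k}$ is the current and
\begin{equation}
Q(X,\tilde X)=Q_0(\phi,\tilde\phi)+\sum_{{\bf k}q}G_{{\bf k}q}\Delta_{{\bf k}q}\tilde\Delta_{{\bf k}q}
+\sum_q\nu_qa_q\psi_q\tilde\psi_q .
\end{equation}
The form $Q$ is symmetric and positive definite. Kohler's variational principle \cite{kohler} therefore holds about the hot state, with mutual drag included to all orders.

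Let $X^1=(\phi^1,\psi^1)$ describe the uniform hot state carrying unit current along $x$. It satisfies $Q(X^1,\tilde X)=\rho\,j(\tilde\phi)$, where $\rho$ is the resistivity. Put $\tilde X=X$ in this relation and $\tilde X=X^1$ in Eq.~(\ref{weak}). The symmetry of $Q$ gives
\begin{equation}
E_x=\rho j+\sum_{\bf k}\phi^1_{\bf k}v_{{\bf k}x}\partial_xF+\sum_q\psi_q^1u_x\partial_x\bar n_q .
\end{equation}
The last sum is the drag field, so $S_g=\sum_qp_q\,d\bar n_q/dT$ with $p_q=u_x\psi_q^1$. The energy flux of mode $q$ per unit current is its Peltier coefficient, $\Pi_q=\Omega_qu_xa_q\psi_q^1=\bar n_qp_q$. We arrive at
\begin{equation}
S_g=\sum_q\Pi_q\,\frac{d\ln T_q}{dT}.
\label{kelvin}
\end{equation}
This is the Kelvin relation for the hot system. When $T_q=T$ it reduces to Herring's $S_g=\sum_q\Pi_q/T$.

For a parabolic band with dominant electron-electron collisions, $\phi^1=k_x/ne$. Equation (\ref{bp}) then gives $\psi_q^1=\eta_qq_x/ne$, and Eq.~(\ref{kelvin}) coincides with Eq.~(\ref{sg}). The same $\phi^1$ holds without such collisions for degenerate isotropic carriers.

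The variational form also bounds $S_g$. For the uniform state, Eq.~(\ref{bp}) reads $\sum_{\bf k}G_{{\bf k}q}\Delta^1_{{\bf k}q}=\nu_qa_q\psi_q^1$. The Schwarz inequality then gives
\[
\sum_{\bf k}G_{{\bf k}q}(\Delta^1_{{\bf k}q})^2\ge\frac{\nu_q^2}{\gamma_q}\,a_q(\psi^1_q)^2 .
\]
Let $\rho_0$ be the minimum of $Q_0(\phi,\phi)$ at unit current. This is the resistivity at the same $F$ without phonon scattering. Since $\rho=Q(X^1,X^1)$, we have
\[
\rho-\rho_0\ge\sum_q\frac{\nu_q}{\eta_q}\,a_q(\psi_q^1)^2 ,
\]
the sum running over the coupled modes. A second use of the Schwarz inequality yields
\begin{equation}
S_g^2\le(\rho-\rho_0)\sum_q\frac{\eta_qu_x^2}{\nu_qa_q}\Big(\frac{d\bar n_q}{dT}\Big)^2
=(\rho-\rho_0)\sum_q\frac{\eta_qu_x^2}{\nu_qT_q}\Big(\frac{dT_q}{dT}\Big)^2 .
\label{bound}
\end{equation}
For degenerate isotropic carriers every step is an equality if $u^2\nu_q^{-1}\,d\ln T_q/dT$ is the same for all coupled modes. The bound is therefore sharp.

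In the linear transport limit, detailed balance makes Eq.~(\ref{dR}) exact at all temperatures, with $a_q=N_q(N_q+1)/T$ and the equilibrium transition rates divided by $T$ in place of $G_{{\bf k}q}$ \cite{kohler}. The first form of Eq.~(\ref{bound}) then becomes
\begin{equation}
TS_g^2\le(\rho-\rho_0)(\kappa_0-\kappa_1).
\end{equation}
Here $\kappa_0=\sum_q\Omega_qN_q'u_x^2/\nu_q$ and $\kappa_1=\sum_q\Omega_qN_q'u_x^2/\Gamma_q$ are the lattice thermal conductivities without and with damping by the carriers.

We shall also need the sign of $p_q$ for an isotropic system in which $I_0$ is impurity scattering. Symmetry gives $\phi^1=k_xV(\varepsilon)$ and $\psi_q^1=q_xV_q$, so that
\[
\Delta^1_{{\bf k}q}=q_x[V(\varepsilon_{\bf k})-V_q],\qquad Q_0=\sum_{\bf k}(-F')k_x^2V^2/\tau_i(\varepsilon),
\]
with $\tau_i$ the impurity transport time. The pair $X^1$ is the unique maximizer of $2\rho j(\phi)-Q(X,X)$. Replacing $V$ and $V_q$ by their absolute values cannot lower $j$ or raise $Q$. By uniqueness both are nonnegative, and so $p_q=q_xu_xV_q\ge0$.

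\section{Hot-phonon effects on the sign of $S_g$}

We turn to the limit used in the hot-electron calculations of WHC. The impurity density is so high that $v\to0$ at fixed Joule power $P(T_e)=\sigma(T_e)E^2$, where $\sigma$ is the impurity-limited conductivity. The system is isotropic and the electrons have a temperature $T_e\ge T$. The argument uses only $p_q\ge0$, so it applies with the coefficients of Sec.~II or, for quasi-elastic scattering, those of Sec.~III.

The energy balance is
\[
\Phi\equiv\sum_q\Omega_q\nu_q\eta_q(N_q^e-N_q)-P(T_e)=0 .
\]
We consider a thermally stable state, for which ${\cal D}\equiv\partial\Phi/\partial T_e>0$. Equations (\ref{jac}) and (\ref{main}) reduce to
\begin{equation}
\frac{dT_e}{dT}=\frac1{\cal D}\sum_q\Omega_q\nu_q\eta_qN_q'(1-\xi_q),\qquad
S_g=\sum_qw_qN_q'(1-\xi_q),
\label{weights}
\end{equation}
where
\begin{equation}
w_q=p_q(1-\eta_q)+\Lambda\,\Omega_q\nu_q\eta_q,\qquad
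\Lambda=\frac1{\cal D}\sum_qp_q\frac{\partial\bar n_q}{\partial T_e}.
\end{equation}

The weights $w_q$ of the coupled modes are positive if $\partial\bar n_q/\partial T_e>0$. This is not automatic, because heating can weaken the coupling. Put $\alpha_q=-\partial\ln\gamma_q/\partial\ln T_e$. Then
\begin{equation}
\frac{\partial\bar n_q}{\partial T_e}
=\eta_q\left[\frac{\partial N_q^e}{\partial T_e}-(1-\eta_q)\,\alpha_q\frac{N_q^e-N_q}{T_e}\right].
\end{equation}
The Bose function is convex in temperature, so $0\le N_q^e-N_q\le(T_e-T)\,\partial N^e_q/\partial T_e$. It is therefore enough that
\begin{equation}
\alpha_q(T_e-T)\le T_e .
\label{cond}
\end{equation}
This holds in the degenerate limit, in wells as in bulk, since $\gamma_q$ is then independent of $T_e$.

We now verify it at finite degeneracy for a bulk parabolic band, assuming that $|\bar M_q|^2$ does not decrease with $T_e$. In this case
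\[
\gamma_q\propto\frac{|\bar M_q|^2}{q}\int_{\varepsilon_-}^{\varepsilon_+}f\,d\varepsilon,\qquad
\varepsilon_\pm=\frac1{2m}\Big(\frac q2\pm\frac{m\Omega_q}{q}\Big)^2 ,
\]
where $f$ is the Fermi function. Put $z=\varepsilon/T_e$ and $\zeta=\mu/T_e$. At fixed density,
\begin{equation}
-\frac{\partial\ln f}{\partial\ln T_e}=(1-f)(\bar z-z),\qquad
\bar z=\frac{\int_0^\infty z^{3/2}f(1-f)\,dz}{\int_0^\infty z^{1/2}f(1-f)\,dz}.
\end{equation}
Hence $\alpha_q\le\sup_{z\ge0}(1-f)(\bar z-z)$, and we bound this supremum in two ways.

First, for any degeneracy,
\begin{equation}
\bar z-z\le\frac{\int_z^\infty(t-z)\,t^{1/2}f(1-f)\,dt}{\int_z^\infty t^{1/2}f(1-f)\,dt}
\le\frac{\frac32\int_z^\infty t^{1/2}f\,dt}{[1-f(z)]\int_z^\infty t^{1/2}f\,dt}.
\end{equation}
In the numerator we integrated by parts, using $f(1-f)=-df/dt$. In the denominator we used the fact that $1-f$ increases. Thus $\alpha_q\le3/2$.

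Second, let $\zeta\ge0$. The number $d=\bar z-\zeta$ is the mean of $t=z-\zeta$ with weight $(t+\zeta)^{1/2}\cosh^{-2}(t/2)$ on $t>-\zeta$. Raising $\zeta$ multiplies this weight by a decreasing function of $t$ and adds weight below its former range. Therefore $d$ decreases with $\zeta$. At $\zeta=0$ the tabulated Fermi integrals \cite{blakemore} give
\[
d=3F_{1/2}(0)/F_{-1/2}(0)=3\times0.678/1.072<2 .
\]
Since $2-t\le1+e^{-t}$, we find $(1-f)(\bar z-z)=(d-t)/(1+e^{-t})\le1$. Thus $\alpha_q\le1$.

Condition (\ref{cond}) therefore holds if either $T_e\le3T$ or $\mu\ge0$. In these cases $S_g$, $S_d$ and their sum are all positively weighted sums of $1-\xi_q$. In particular,
\begin{equation}
S_g<0\quad\Longleftrightarrow\quad
\frac{\sum_qw_qN_q'\,\xi_q}{\sum_qw_qN_q'}>1 .
\label{crit}
\end{equation}
We apply this criterion at high and at low lattice temperature.

When the coupled modes are in equipartition, $\xi_q=r_q\eta_q(T_e-T)/T$. Suppose that $r_q\le r$ for all modes, with $r\ge1/2$. If $T_e\le(1+1/r)T$, then $T_e\le3T$ and every $\xi_q<1$. Hence, in bulk material of any degeneracy and coupling strength, neither $S_g$ nor $S_d$ can reverse unless
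\begin{equation}
T_e>\Big(1+\frac1r\Big)T .
\label{thr}
\end{equation}
For the damping law (\ref{law}), $r=3$ and the threshold is $4T/3$.

The degenerate limit shows that this threshold cannot be raised. There $\eta_q$ and $\sigma$ are independent of $T_e$, and
\[
T_q=T+\eta_q(T_e-T),\qquad T_e-T=\sigma E^2\Big/\sum_q\nu_q\eta_q .
\]
Let $\overline{r\eta}$ be the mean of $r_q\eta_q$ with weight $\nu_q\eta_q$. Differentiating at fixed $E$ gives
\[
\frac{dT_q}{dT}=1-\frac{T_e-T}{T}\,\eta_q\left[r_q(1-\eta_q)+\overline{r\eta}\,\right].
\]
Therefore
\begin{equation}
S_g=S_g^0\left(1-\frac{T_e-T}{\theta_*}\right),\qquad
\frac{T}{\theta_*}=\frac{\sum_q(p_q/\Omega_q)\,\eta_q[r_q(1-\eta_q)+\overline{r\eta}\,]}{\sum_qp_q/\Omega_q}.
\label{lin}
\end{equation}
In this regime the WHC value $S_g^0$ is independent of the field. The true $S_g$ instead falls linearly in $E^2$ and passes through zero at $T_e=T+\theta_*$.

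As $\eta_q\to1$ and $r_q\to r$, we have $\theta_*\to T/r$, so Eq.~(\ref{thr}) is optimal. If instead all coupled modes share the values $r$ and $\eta$, then $\theta_*=T/r\eta$. The zero then occurs at $T_q=(1+1/r)T$, however small $\eta$ is. Reversal thus requires neither strong coupling nor phonons at the electron temperature.

At low lattice temperature we use the balance equation coefficients, which need no equipartition, together with the law (\ref{law}). Let $T\to0$ at fixed $E$, along a stable branch on which $T_e$ tends to a nonzero limit. Assume that $\mu\ge0$ in bulk, or the degenerate limit in a well.

The weights satisfy $w_q\le{\rm const}\times\Omega_q$. The sum $\sum_qw_qN_q'$ is then bounded by a multiple of the lattice specific heat, and is $O(T^3)$. The other part of $B_q$ contains the factor $r_q/T=3A_\lambda T^2\Omega_q^2/\nu_q$, multiplied by an excess $\bar n_q-N_q$ that stays finite at $T=0$. The quantities $\nu_q$ and $T_e$ differ from their limits by $O(T^3)$. Equation (\ref{weights}) gives
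\begin{equation}
S_g=-CT^2+O(T^3),\qquad
C=3\sum_q\left.\frac{w_qA_\lambda\Omega_q^2}{\nu_{B\lambda}}\,\eta_qN_q^e\,\right|_{T=0}>0 .
\label{low}
\end{equation}
The same argument shows that $S_d$ is negative and of order $T^2$. By contrast, $S_g^0$ is positive and $O(T^3)$.

Within the model of WHC, therefore, the drag component and the total thermoelectric power are both negative at sufficiently low lattice temperature. This holds for any nonzero coupling, although the temperature window narrows as the coupling weakens. The enhancement found by WHC belongs to a term that is subleading in this limit. The exponent in Eq.~(\ref{low}) depends on applying the law (\ref{law}) to all modes, as they do.

\section{Supersonic drift and conclusions}

To follow $S_g$ beyond small drift, we take degenerate bulk carriers coupled by an unscreened deformation potential to one isotropic branch of speed $s$. The phonons are in equipartition, with $\nu_q\propto T^rq$ and $r>0$. Landau-Rumer damping \cite{landau} is the case $r=4$. The impurity friction is $f_i=-nm\nu_iv$. The degenerate limit is taken first, so $T_e$ and $v$ remain small compared with the Fermi energy and the Fermi velocity.

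Only modes with $q<2k_F$ couple, and their number is $(2k_F)^3/6\pi^2=4n$. With $c=q_y/q$, they have
\[
\gamma_q=g_q(1-vc/s),\qquad \gamma_qN_q^e=g_qT_e/\Omega_q,\qquad g_q\propto q .
\]
The ratio $b=\nu_q/g_q\propto T^r$ is common to all of them. Define
\[
\beta=\frac{v}{s(1+b)},\qquad \Theta=\frac{T_e+bT}{1+b}.
\]
Equation (\ref{nbar}) becomes
\begin{equation}
T_q\equiv\Omega_q\bar n_q=\frac{\Theta}{1-\beta c},\qquad
\eta_q=1-\frac{b}{(1+b)(1-\beta c)},
\end{equation}
and all modes are damped if $|\beta|<1$.

We need the following averages over $-1\le c\le1$:
\begin{gather*}
\Big\langle\frac1{1-\beta c}\Big\rangle=L\equiv\frac{{\rm artanh}\,\beta}{\beta},\qquad
\Big\langle\frac c{1-\beta c}\Big\rangle=\beta K,\qquad K\equiv\frac{L-1}{\beta^2},\\
\Big\langle\frac{1-c^2}{2(1-\beta c)}\Big\rangle=H\equiv\frac{L-K}{2},\qquad
\Big\langle\frac{1-c^2}{2(1-\beta c)^2}\Big\rangle=\frac{d(\beta H)}{d\beta}=K .
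\end{gather*}
Put $g=\sum_qg_q$, ${\cal E}=neEs/g$ and $T_i=nm\nu_is^2/g$. None of these depends on $T$. Using $R_q=\nu_q(\bar n_q-N_q)$, the balance equations (\ref{bal}) read
\begin{equation}
{\cal E}=T_i\beta(1+b)+b\,\Theta\beta K,\qquad
{\cal E}\beta(1+b)=b\,(\Theta L-T).
\label{two}
\end{equation}
Their solution is
\begin{equation}
\Theta=\frac{T+T_i\beta^2(1+b)^2/b}{1-b(L-1)},\qquad
{\cal E}=\beta\,\frac{T_i(1+b)L+bTK}{1-b(L-1)} .
\label{sol}
\end{equation}

The functions $L$ and $K$ increase with $|\beta|$, and $L$ diverges at $|\beta|=1$. A positive $\Theta$ thus requires $|\beta|<\beta_\infty<1$, where
\[
L(\beta_\infty)=1+1/b .
\]
On $0\le\beta<\beta_\infty$, the field ${\cal E}$ increases from zero to infinity. There is therefore exactly one uniform steady state at each field, and the acoustic instability is never reached. Since $L<1/(1-\beta)$, we have $\beta_\infty>1/(1+b)$. The limiting drift velocity $s(1+b)\beta_\infty$ is supersonic for every coupling strength.

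The azimuthal average of $q_x^2/q^2$ is $(1-c^2)/2$, so Eq.~(\ref{sg}) gives
\begin{equation}
eS_g=4\frac{d(\Theta H)}{dT}-\frac{2b}{(1+b)\Theta}\frac{d(\Theta^2K)}{dT}.
\label{all}
\end{equation}
Together with Eq.~(\ref{sol}), this determines $S_g$ at all fields.

At zero field, $eS_g=4/[3(1+b)]>0$. For $T_i\to\infty$ at fixed ${\cal E}^2/T_i$, the drift vanishes and $\Theta=T+{\cal E}^2/bT_i$. Then
\[
eS_g=\frac{4}{3(1+b)}\left[1-r\,\frac{\Theta-T}{T}\right],
\]
in agreement with Eq.~(\ref{lin}). For large $T_i$, there is thus a range of fields in which $S_g<0$.

Finally let ${\cal E}\to\infty$ at fixed $T_i$. Since $L_\beta\equiv dL/d\beta>0$, the implicit function theorem shows that $\beta$ and $\Theta/{\cal E}$ are smooth in $T$ and $1/{\cal E}$ at $1/{\cal E}=0$. We may therefore differentiate their limits. The second of Eqs.~(\ref{two}) gives $\Theta={\cal E}\beta_\infty+O(1)$. The relation $L-1=1/b\propto T^{-r}$ gives $d\beta_\infty/dT=-r(L-1)/TL_\beta$.

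Using $d(\beta H)/d\beta=K$, $\beta^2K=L-1$ and $b/(1+b)=1/L$ in Eq.~(\ref{all}), we obtain
\begin{equation}
eS_g=\frac{2r{\cal E}}{T}\,\frac{L-1}{\beta^2LL_\beta}
\left[\beta L_\beta-2L(L-1)\right]\bigg|_{\beta=\beta_\infty}+O(1).
\label{high}
\end{equation}
The bracket equals $(1-\beta^2)^{-1}+L-2L^2$. In its power series the coefficient of $\beta^{2j}$ is
\[
1+\frac1{2j+1}-\frac2{j+1}\sum_{i=0}^j\frac1{2i+1}.
\]
This vanishes for $j=0$ and $j=1$, and equals $8/45$ for $j=2$. For $j\ge3$, the mean of the decreasing numbers $1/(2i+1)$ is at most $44/105<1/2$, so the coefficient is positive.

The bracket is thus positive for every $b$. At high field $S_g$ has the normal sign and grows linearly with $E$. In a sufficiently impure sample it changes sign at least twice, being positive at low field, negative at intermediate fields, and positive again once the drift saturates above the sound velocity.

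In summary, the drag thermoelectric power of hot electrons is governed by the gradient of the heated phonon distribution. Equations (\ref{jac}) and (\ref{main}) give it at any drift for which the phonons are stable. Equation (\ref{kelvin}) gives it for any band and any monotonic electron distribution, and leads to the sharp bound (\ref{bound}). The sign at small drift is decided by Eq.~(\ref{crit}), with the optimal threshold (\ref{thr}) and the low-temperature law (\ref{low}).

These results have definite limits. The relaxation of the coupled phonons to the lattice is described by mode-dependent rates, and optical phonons are omitted. The Kelvin relation is derived for quasi-elastic scattering and small drift. At finite drift we have determined the sign only in the model of this section, whose stability against domain formation we have not examined. We report no comparison with experiment. The simplest test would be the linear decrease of $S_g$ with Joule power in a degenerate bulk sample, predicted by Eq.~(\ref{lin}).

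\end{document}
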